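\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\hpsi}{\widehat{\psi}}

\begin{document}
\baselineskip=16pt

\title{Three questions on stable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three questions of Marian, Oprea, and Pandharipande are answered in the
form in which they were posed. Their stable quotient relations do not
present the tautological ring of $M_g$ for any $g\geq 11$. More
generally, the relations with at most $k$ insertions do not suffice for
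$g\geq 5k+6$, and every presentation requires at least $e^{c\sqrt g}$
relations. For the Veronese surface, and for Grassmannians in the
Pl\"ucker embedding other than projective spaces and $\G(2,4)$, there are
moduli spaces of stable quotients with no perfect obstruction theory of
the expected dimension. Stable Hodge quotients compute Hodge integrals in
the equivariant Gromov-Witten theory of a Grassmannian. The Faber-Zagier
conjecture is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Five questions}
The moduli space of stable quotients was introduced by Marian, Oprea,
and Pandharipande in \cite{MOP}, together with five questions. Questions
2 and 4 concern local $\proj^2$ and the elliptic invariants of Calabi-Yau
hypersurfaces. Both have been answered in the course of the development
of quasimap theory \cite{CFK2,KL,LP}. The other three ask:
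\begin{enumerate}
\item[(1)] whether the relations found in \cite{MOP} generate all
relations among the $\kappa$ classes on $M_g$,
\item[(3)] whether the stable quotient spaces of a nonsingular projective
variety always have a canonical 2-term perfect obstruction theory,
\item[(5)] what stable Hodge quotients compute in Gromov-Witten theory.
\end{enumerate}
We answer these three. All Chow groups are taken with
$\Q$-coefficients.

\subsection{Tautological relations}
Let $g\geq 2$, let
$$\mathsf K=\Q[\kappa_1,\kappa_2,\ldots],\ \ \ \deg \kappa_i=i,$$
and let $\mathcal I_g$ be the kernel of $\mathsf K\to R^*(M_g)$. The stable
quotient relations are obtained by localizing the virtual class of
$Q_g(\proj^1,d)$ against classes $\pi_*(s^a\omega^b)$, which we call
{\em insertions}. Let
$$\mathcal J_g^k\subset \mathcal I_g$$
be the ideal generated by the relations with at most $k$ insertions. The
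definition is recalled in Section \ref{rel}. No bound is placed on $d$,
$a$, or $b$. Question 1 of \cite{MOP} asks whether
$\mathcal J^1_g=\mathcal I_g$.

\begin{Theorem}\label{one}
If $g\geq 5k+3$ and $g\neq 5k+5$, then
$\mathcal J^k_g\neq \mathcal I_g$. More precisely, $\mathcal J^k_g$ omits
a Faber-Zagier relation of degree $2\lceil \frac{g+1}{5}\rceil$.
\end{Theorem}

The answer to Question 1 is therefore negative for $g=8,9$ and for all
$g\geq 11$. The number of insertions in a complete set of stable quotient
relations must grow linearly with the genus. For the proof, we write down a
linear function on $\mathsf K$ which vanishes on $\mathcal J_g^k$ but not
on $\mathcal I_g$.

A cruder obstruction applies to relations of any origin. Let $p(n)$ be the
number of partitions of $n$.

\begin{Theorem}\label{two}
For $g\geq 3$, every set of homogeneous generators of $\mathcal I_g$ has
at least
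$$\frac{p(g-1)}{p(g-2-\lfloor g/3\rfloor)}\ =\
\exp\big((c+o(1))\sqrt g\,\big),\ \ \ \
c=\pi\Big(\sqrt{\tfrac23}-\tfrac23\Big),$$
elements of degree less than $g$.
\end{Theorem}

\subsection{Other targets}
A projective variety $X\subset\proj^n$ determines a closed substack
$$\overline Q_{g,m}(X,d)\subset \overline Q_{g,m}(\proj^n,d).$$
The quotients without torsion form an open substack, the {\em locus of
maps}, which is also open in the moduli space of stable maps to $X$. A
perfect obstruction theory has the {\em expected dimension} if its virtual
dimension agrees with the Gromov-Witten virtual dimension along the locus
of maps. We read the word canonical in Question 3 as requiring at least
this much.

\begin{Theorem}\label{three}
There is no perfect obstruction theory of the expected dimension on
\begin{enumerate}
\item[(i)] $\overline Q_{0,2}(X,2)$, where $X\subset \proj^5$ is the
Veronese surface,
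\item[(ii)] $\overline Q_{0,2}(X,1)$, where $X$ is the Pl\"ucker image of
$\G(r,n)$, $2\leq r\leq n-2$, and $n\geq 5$.
\end{enumerate}
\end{Theorem}

The space in (ii) is cut out by the Pl\"ucker equations. It should not be
confused with the space of rank $r$ subsheaves, which has a perfect
obstruction theory by \cite{MOP}.

\subsection{Hodge quotients}
In a stable Hodge quotient, $\com^n$ is replaced by $H^0(C,\omega_C)$. Let
$0<r<g$, and let $\gamma_i\in A^*_{\GL_g}(\G(r,g))$. We write
$$\Omega_{g,d}(\tau_{a_1}(\gamma_1),\ldots,\tau_{a_m}(\gamma_m))\in
A^*(\overline M_{g,m})[c_1,\ldots,c_g]$$
for the $\GL_g$-equivariant descendent Gromov-Witten class of $\G(r,g)$.
The $c_i$ are the Chern classes of the standard representation.

\begin{Theorem}\label{four}
The descendent invariants of stable Hodge quotients with subsheaf of rank
$r$ and degree $-d$ are
$$\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_m}(\gamma_m)\rangle^{\E}_{g,d}
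=\int_{\overline M_{g,m}}
\Omega_{g,d}(\tau_{a_1}(\gamma_1),\ldots,\tau_{a_m}(\gamma_m))
\Big|_{c_i=\lambda_i}\ .$$
\end{Theorem}

\subsection{Earlier work}
Products of insertions were used by Pandharipande \cite{P} for curves of
compact type. Pandharipande and Pixton \cite{PP} derived the Faber-Zagier
relations from the stable quotient relations with arbitrarily many
insertions. By Theorem \ref{one}, no bounded number would have been enough.

The tools in our proof are known. The Wick formula of Section \ref{wick}
is from \cite{P,PP}, and the square root substitution of Section
\ref{expansion} is due to Ionel \cite{Ion}. Lemma \ref{normal} is an
elementary form of the Birkhoff factorization of a big $I$-function,
compare \cite{CFK1}. The interpretation of relations as polar parts along
a discriminant is due to Pandharipande, Pixton, and Zvonkine \cite{PPZ} and
to Janda \cite{J}. What we add is the linear function of Section
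\ref{linear} and the bound on its poles.

For complete intersections, Question 3 has a positive answer by
Ciocan-Fontanine, Kim, and Maulik \cite{CFKM}. Quasimaps to Grassmannian
bundles over a fixed target have been studied by Oh \cite{Oh}.

\subsection{What is not proven}
The central problem behind Question 1 is the conjecture of \cite{PP} that
the Faber-Zagier relations span $\mathcal I_g$. Faber verified the
conjecture for $g\leq 23$. Pixton \cite{Pix} has recently proven the case
$g=25$, and has thereby disproven the Gorenstein conjecture of
\cite{Faber}. We have not been able to prove or disprove the Faber-Zagier
conjecture, and our results are considerably more modest. Theorem
\ref{one} is the only one which requires a calculation. Theorems
\ref{two}--\ref{four} follow quickly from known facts.

\section{The relations}\label{rel}

\subsection{Definition}
We follow the notation of \cite[Section 8]{MOP}. Let
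$$\epsilon: M_{g,0|d}\to M_g$$
be the $d$-fold fiber product of the universal curve, with cotangent line
classes $\hpsi_j$ and diagonals $D_{i,j}$. Let
$$\Delta_j=D_{1,j}+\ldots+D_{j-1,j}.$$
The universal curve $\pi:U\to M_{g,0|d}$ has sections
$\sigma_1,\ldots,\sigma_d$ and divisor classes
$$s=\sigma_1+\ldots+\sigma_d,\ \ \ \ \omega=c_1(\omega_\pi).$$
The class $\F_d=-R\pi_*\oh(s)$ has rank $g-d-1$ and total Chern class
$$c(\F_d)=\frac{c(\E^*)}{\prod_{j=1}^d(1+\Delta_j-\hpsi_j)}\ .$$
For a weight $w$, let
$$\mathsf e_w(\F_d)=\sum_{i\geq 0}c_i(\F_d)\,w^{g-d-1-i}.$$
Given $k$ pairs $(a_i,b_i)$ of non-negative integers, define
\begin{equation}\label{Z}
Z_d=\epsilon_*\left(\prod_{i=1}^k\pi_*(s^{a_i}\omega^{b_i})\cdot
\mathsf e_t(\F_d)+\prod_{i=1}^k\pi_*((s-t)^{a_i}\omega^{b_i})\cdot
\mathsf e_{-t}(\F_d)\right).
\end{equation}
Up to the factor $d!$, the two summands are the contributions of the two
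$\com^*$-fixed loci of $Q_g(\proj^1,d)$. The coefficients of $t^{-c}$ in
$Z_d$ for $c>0$ vanish in $R^*(M_g)$. These are the {\em relations with $k$
insertions}. For $k=1$, they are the relations of Question 1 of \cite{MOP}.

\subsection{Evaluation}
The coefficients of $Z_d$ are viewed in $\mathsf K$ by the usual rules,
with $\kappa_0=2g-2$ and $\kappa_{-1}=0$. For a Laurent series in $z$ with
at most a simple pole, let
$$\Big\{\sum_j F_jz^j\Big\}=\sum_jF_j\kappa_j\ .$$
\begin{enumerate}
\item[(i)] By Mumford's formula,
$$\sum_i c_i(\E^*)w^{-i}=\exp(-\{\beta(z/w)\}),\ \ \ \
\beta(x)=\sum_{l\geq1}\frac{B_{2l}\,x^{2l-1}}{2l(2l-1)}\ .$$
\item[(ii)] Adding the sections one at a time and using
$\sigma_j^2=-\hpsi_j\sigma_j$, we find
$$\pi_*((s+h)^a\omega^b)=h^a\kappa_{b-1}+\sum_{j=1}^d\hpsi_j^{\,b}\,
\frac{(h+\Delta_j-\hpsi_j)^a-(h+\Delta_j)^a}{-\hpsi_j}\ .$$
The fractions are polynomials.
\item[(iii)] A monomial in the $\hpsi_j$ and $D_{i,j}$ determines a graph
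on $\{1,\ldots,d\}$. The push-forward by $\epsilon$ is a product over the
connected components. A component with $n$ vertices, $\delta$ diagonal
factors, and total degree $e$ contributes $(-1)^{\delta-n+1}\kappa_{e-n}$.
\end{enumerate}

\subsection{Wick formula}\label{wick}

\begin{Lemma}\label{lwick}
Let $F(x,y)$ be a power series over a $\Q$-algebra, and let
$$I_F=\sum_{d\geq0}\frac{q^d}{d!\,(-z)^d}\prod_{j=1}^dF(z,-(j-1)z).$$
Then $\log I_F$ has at most a simple pole in $z$, and
$$\sum_{d\geq 0}\frac{q^d}{d!}\ \epsilon_*\prod_{j=1}^dF(\hpsi_j,\Delta_j)
=\exp(-\{\log I_F\}).$$
\end{Lemma}

\begin{proof}
Fix a set partition of $\{1,\ldots,d\}$, and set $D_{i,j}=0$ whenever $i$
and $j$ lie in different parts. The product $\prod_jF(\hpsi_j,\Delta_j)$
then factors over the parts into products of the same shape. Hence, the
exponential formula applies to every evaluation of monomials which is
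multiplicative over connected components.

One such evaluation is $\epsilon_*$. Another is the substitution
$\hpsi_j=z$, $D_{i,j}=-z$ followed by division by $(-z)^d$, which produces
$I_F$. On a connected monomial, the second yields
$(-1)^{\delta-n}z^{e-n}$, where $e\geq\delta\geq n-1$. The first yields
$-\{(-1)^{\delta-n}z^{e-n}\}$.
\end{proof}

\subsection{Vertex series}
To record the insertions, let
$$\Lambda=\Q[u_1,\ldots,u_k]/(u_1^2,\ldots,u_k^2),\ \ \ \
\nn=(u_1,\ldots,u_k).$$
The number of insertions will enter the proof only through the vanishing
$\nn^{k+1}=0$. For $w=\pm t$, let $h=(w-t)/2$ and
$$V_w=\sum_{d\geq0}\frac{q^d}{d!}\ \epsilon_*\left(\prod_{i=1}^k
\Big(1+u_i\,\pi_*((s+h)^{a_i}\omega^{b_i})\Big)\cdot\mathsf e_w(\F_d)\right).$$
Then $Z_d/d!$ is the coefficient of $q^du_1\cdots u_k$ in $V_t+V_{-t}$.

We work in the ring $\Lambda[t^{\pm1}]((z))[[q]]$. Let
$$I=\sum_{d\geq0}\frac{q^d}{\prod_{j=1}^d(-jz)(w-jz)}\ ,\ \ \ \
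\theta=q\frac{\partial}{\partial q}\ ,\ \ \ \ H=\frac w2-z\theta .$$
Since $(H^2-\frac{t^2}4)q^d=(-dz)(w-dz)q^d$, we have
\begin{equation}\label{ode}
H^2I=\Big(q+\frac{t^2}4\Big)I .
\end{equation}
Under the substitution $\hpsi_j=z$, $\Delta_j=-(j-1)z$, the sum in rule
(ii) telescopes to
$$-z^{b-1}\big((h-dz)^a-h^a\big).$$
The remaining term of (ii) is $h^a\kappa_{b-1}=\{h^az^{b-1}\}$, and $h-dz$
is the eigenvalue of $H-\frac t2$ on $q^d$. As $1+u_ix=e^{u_ix}$, Lemma
\ref{lwick} gives
\begin{equation}\label{V}
V_w=w^{g-1}\exp\big(-\{\beta(z/w)+\log \mathcal D I\}\big),\ \ \ \
\mathcal D=\prod_{i=1}^k\Big(1-u_iz^{b_i-1}\big(H-\tfrac t2\big)^{a_i}\Big).
\end{equation}

\section{Proof of Theorem \ref{one}}

\subsection{Normal form}
Let $R=\Lambda[t,q,z]$. For $\mu\in\nn[t,q]$, define the operator
$$(T_\mu F)(q)=e^{-\frac{w\mu}{2z}}\,F(qe^\mu).$$
The exponentials are finite sums. By differentiation,
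\begin{equation}\label{comm}
H\,T_\mu=(1+\theta \mu)\,T_\mu H .
\end{equation}

\begin{Lemma}\label{normal}
There exist $\chi,\mu\in\nn[t,q]$, $A\in1+\nn R$, and $B\in\nn R$, the same
for $w=t$ and $w=-t$, such that
$$\mathcal DI=e^{\chi/z}\big(A\cdot T_\mu I+B\cdot T_\mu HI\big).$$
\end{Lemma}

\begin{proof}
We apply the factors of $\mathcal D$ in turn. Let $\Phi$ be a series of the
stated form, with parameters $\chi$ and $\mu$. Consider the series
$$e^{\chi/z}\big(A'\cdot T_\mu I+B'\cdot T_\mu HI\big),\ \ \ \ (A',B')\in R^2.$$
By \eqref{ode} and \eqref{comm}, $H$ acts on these series through an
operator on $R^2$ which does not depend upon the sign of $w$. Modulo $\nn$,
the pairs corresponding to $\Phi$ and $H\Phi$ are $(1,0)$ and $(0,1)$.
Since $\nn$ is nilpotent, the two pairs form a basis of $R^2$. Hence,
$$z^b\big(H-\tfrac t2\big)^a\Phi=(\chi_1+zA_1)\,\Phi+(\mu_1+zB_1)\,H\Phi$$
for $\chi_1,\mu_1\in\Lambda[t,q]$ and $A_1,B_1\in R$ independent of the sign
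of $w$.

Let $u$ be one of the $u_i$. As $u^2=0$, we have
$T_{u\mu_1}=1-\frac{u\mu_1}zH$, and
$$\Big(1-uz^{b-1}\big(H-\tfrac t2\big)^a\Big)\Phi
=e^{-u\chi_1/z}\ T_{u\mu_1}\big(\Phi-uA_1\Phi-uB_1H\Phi\big).$$
The argument of $T_{u\mu_1}$ has the stated form. The form is preserved by
every $T_{\mu'}$, since the substitution $q\mapsto qe^{\mu'}$ preserves $R$ and
$$T_{\mu'}T_\mu=T_{\mu''},\ \ \ \ \mu''(q)=\mu'(q)+\mu(qe^{\mu'}).\qedhere$$
\end{proof}

Let $\ell=HI/I$. By Lemma \ref{lwick}, $\ell$ is a power series in $z$.
Let $\widetilde q=qe^\mu$ and $C=B/A\in\nn R$. Since $\kappa_{-1}=0$, the
exponential factors of Lemma \ref{normal} do not affect \eqref{V}. We obtain
\begin{equation}\label{V2}
V_w=w^{g-1}\exp\Big(-\big\{\beta(z/w)+\log I(\widetilde q\,)+\log A
+\log\big(1+C\ell(\widetilde q\,)\big)\big\}\Big).
\end{equation}

\subsection{Expansion}\label{expansion}
Only the first few coefficients of the series
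$$\ell=\sum_{j\geq0}\ell_jz^j,\ \ \ \
\beta(z/w)+\log I=\sum_{j\geq-1}y_jz^j$$
will be needed. Let
$$\eta=w\sqrt{1+4q/t^2}\ ,\ \ \ \ \eta^2=t^2+4q\ ,\ \ \ \
\theta\eta=\frac{\eta^2-t^2}{2\eta}\ .$$
Equation \eqref{ode} becomes $\ell^2-z\theta\ell=\eta^2/4$, and $\ell=w/2$
at $q=0$. Solving order by order, we find
\begin{equation}\label{ells}
\ell_0=\frac\eta2\ ,\ \ \ \ell_1=\frac{\eta^2-t^2}{4\eta^2}\ ,\ \ \
\ell_2=-\frac{(\eta^2-t^2)(\eta^2-5t^2)}{16\eta^5}\ ,\ \ \
\ell_3=\theta\Big(\frac{\ell_2}\eta\Big).
\end{equation}
For $j\geq0$, we have $\theta y_j=-\ell_{j+1}$. The values of
$y_0,y_1,y_2$ at $q=0$ are $0,\frac1{12w},0$. Therefore,
\begin{equation}\label{ys}
y_0=-\frac12\log\frac\eta w\ ,\ \ \ y_1=\frac{5t^2-3\eta^2}{24\eta^3}\ ,\ \ \
y_2=\frac{(\eta^2-t^2)(\eta^2-5t^2)}{16\eta^6}\ .
\end{equation}
No negative powers of $t$ occur in $y_1$ and $y_2$. Both $y_1^2$ and $y_2$
have poles of order 6 at $\eta=0$, but
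\begin{equation}\label{key}
5y_2-36y_1^2=-\frac1{4\eta^2}\ .
\end{equation}

\subsection{A linear function}\label{linear}
Let $N\geq1$. Define $\phi_N:\mathsf K\to\Q$ by
$$\phi_N\Big(\exp\big(-\sum_{j\geq1}x_j\kappa_j\big)\Big)=(5x_2-36x_1^2)^N,$$
where the $x_j$ are formal variables. The function $\phi_N$ vanishes
outside of degree $2N$.

\begin{Proposition}\label{vanish}
If $3N+2k\leq g$, then $\phi_N$ vanishes on $\mathcal J^k_g$.
\end{Proposition}

\begin{proof}
The hypothesis persists when $k$ is lowered, so we need only consider
exactly $k$ insertions. The coefficients of
$\gamma=\exp(-\sum_jx_j\kappa_j)$ span $\mathsf K$. We must show that no
negative power of $t$ occurs in
$$\phi_N\big(\gamma\cdot(V_t+V_{-t})\big).$$

Let $S=\Lambda[t,q,x_1,x_2]$. For the moment, regard $\eta$ as an
independent variable, so \eqref{ells} and \eqref{ys} define
$\ell_0,\ell_1,\ell_2,y_1,y_2\in S[\eta^{\pm1}]$. Let $C_j$, $\alpha_j$, and
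$\delta_j$ be the coefficients of $z^j$ in $C$, $\log A$, and
$\log(1+C\ell)$. Explicitly,
$$\delta_1=\frac{C_0\ell_1+C_1\ell_0}{1+C_0\ell_0}\ ,\ \ \ \
\delta_2=\frac{C_0\ell_2+C_1\ell_1+C_2\ell_0}{1+C_0\ell_0}
-\frac{\delta_1^2}2\ .$$
The $C_j$ and $\alpha_j$ lie in $\nn S$, and $1+C_0\ell_0$ is a unit of
$S[\eta]$. By \eqref{ells},
$$\delta_1\in\eta^{-2}\,\nn S[\eta],\ \ \ \
\delta_2\in\eta^{-5}\,\nn S[\eta].$$
Let $Y_j=y_j+x_j+\alpha_j+\delta_j$ for $j=1,2$, and define
$$G(\eta)=\eta^{g-1}\,e^{(2-2g)\alpha_0}\,(1+C_0\ell_0)^{2-2g}\,
(5Y_2-36Y_1^2)^N\ \in S[\eta^{\pm1}].$$
By Lemma \ref{normal}, $G$ does not depend upon the sign of $w$. By
\eqref{V2} and \eqref{ys},
$$\phi_N(\gamma\cdot V_{\pm t})=G(\pm\widetilde\eta\,),\ \ \ \
\widetilde\eta=t\sqrt{1+4\widetilde q/t^2}\ .$$

Since $y_1\in\eta^{-3}S[\eta]$, identity \eqref{key} implies
$$5Y_2-36Y_1^2\ \in\ \eta^{-3}S[\eta]+\eta^{-5}\,\nn S[\eta].$$
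In the $N^{th}$ power, at most $k$ factors can be taken from the second
summand. Hence,
$$G\in\eta^{\,g-1-3N-2k}S[\eta]\subset\eta^{-1}S[\eta].$$
A simple pole is odd in $\eta$, so $G(\eta)+G(-\eta)\in S[\eta^2]$.
Finally,
$$\widetilde\eta^{\,2}=t^2+4qe^\mu\in S.$$
We conclude $G(\widetilde\eta\,)+G(-\widetilde\eta\,)$ is a polynomial in $t$.
\end{proof}

\subsection{Faber-Zagier relations}
We require the following case of the main theorem of Pandharipande and
Pixton \cite[Theorem 1]{PP}, in which only the first of their variables
$p_1,p_3,p_4,\ldots$ is retained. Let
$$\Psi(z,v)=\sum_{i\geq0}\frac{(6i)!}{(3i)!\,(2i)!}
\Big(1+\frac{6i+1}{6i-1}\,v\Big)z^i .$$
Let $\mathsf{FZ}_{r,n}\in\mathsf K$ be the degree $r$ part of the
coefficient of $v^n$ in $\exp(-\{\log\Psi\})$. Then
\begin{equation}\label{fz}
\mathsf{FZ}_{r,n}\in \mathcal I_g\ \ \ \ \text{if}\ \ \ \
g-1+n<3r\ \ \text{and}\ \ g\equiv r+n+1\ \ \text{mod}\ 2.
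\end{equation}

\begin{Lemma}\label{nonzero}
$\phi_N(\mathsf{FZ}_{2N,n})\neq0$ for all $n\geq N$.
\end{Lemma}

\begin{proof}
Let $\log\Psi=\sum_jx_jz^j$. From
$$\Psi=(1-v)+(60+84v)\,z+(27720+32760v)\,z^2+\ldots$$
we find $x_0=\log(1-v)$ and
$$x_1=\frac{60+84v}{1-v}\ ,\ \ \ \
x_2=\frac{27720+32760v}{1-v}-\frac{x_1^2}2\ .$$
After simplification,
$$5x_2-36x_1^2=-72576\ \frac{v(5+6v)}{(1-v)^2}\ .$$
Up to the factor $(-72576)^N$, the number $\phi_N(\mathsf{FZ}_{2N,n})$ is
the coefficient of $v^n$ in
$$\frac{v^N(5+6v)^N}{(1-v)^{2g-2+2N}}\ ,$$
which is positive for $n\geq N$.
\end{proof}

\subsection{Conclusion}
Let $g\geq5k+3$ and $g\neq5k+5$. Take
$$N=\Big\lceil\frac{g+1}5\Big\rceil=k+j,\ \ \ \ j\geq1.$$
We claim $3N+2k=5k+3j\leq g$. If $j=1$ or $j=2$, the inequality is our
hypothesis. If $j\geq3$, it follows from $g\geq5N-5=5k+5j-5$. By
Proposition \ref{vanish}, $\phi_N$ vanishes on $\mathcal J_g^k$.

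Let $r=2N$ and $n=6N-g-1$. Both conditions of \eqref{fz} hold, and
$n\geq N$ since $g\leq5N-1$. By Lemma \ref{nonzero}, $\mathsf{FZ}_{2N,n}$
lies in $\mathcal I_g$ but not in $\mathcal J^k_g$. \qed

\subsection{Example}
Let $k=0$, $g=3$, and $N=1$. Then
$$\phi_1(\kappa_2)=-5,\ \ \ \ \phi_1(\kappa_1^2)=-72.$$
The relation $\epsilon_*c_3(\F_1)=0$ of \cite[Theorem 5]{MOP} is
$$\kappa_2-\lambda_1\kappa_1+\lambda_2\kappa_0
=\kappa_2-\frac5{72}\kappa_1^2=0 .$$
It is annihilated by $\phi_1$, as Proposition \ref{vanish} predicts. Up to
scale, no other relation of degree 2 can be obtained without insertions,
although $R^2(M_3)=0$.

\section{Generators}

We prove Theorem \ref{two} by comparing two known results. By Boldsen's
improvement of Harer stability \cite{Bol}, $\mathcal I_g$ is zero in degrees
at most $\lfloor g/3\rfloor$. By Looijenga's vanishing \cite{L},
$\mathcal I_g$ contains the whole degree $g-1$ part of $\mathsf K$, which has
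dimension $p(g-1)$.

The multiples of a generator of degree $e$ span a subspace of dimension
$p(g-1-e)$ in degree $g-1$. Since $e>\lfloor g/3\rfloor$, the dimension is
at most $p(g-2-\lfloor g/3\rfloor)$. The bound follows. The asymptotic form
is obtained from the Hardy-Ramanujan estimate
$\log p(n)\sim\pi\sqrt{2n/3}$. \qed

\vspace{6pt}
In particular, $R^*(M_g)$ is not a complete intersection for large $g$, and
no construction which yields only polynomially many relations in degrees
less than $g$ can present $R^*(M_g)$ for all $g$.

\section{Other targets}

\subsection{Local consequences of an obstruction theory}
Let $\mathcal Q$ be a Deligne-Mumford stack with a perfect obstruction
theory. The virtual dimension $v$ is locally constant. At a point $x$, the
theory provides a tangent space and an obstruction space \cite{BF} of
dimensions $h^0$ and $h^1$, with $h^0-h^1=v$. The complete local ring at $x$
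is therefore a quotient of a power series ring in $h^0$ variables by at most
$h^1$ equations. Hence,
\begin{enumerate}
\item[(a)] every component of $\mathcal Q$ through $x$ has dimension at
least $v$,
\item[(b)] if $\dim_x\mathcal Q=v$, then $\mathcal Q$ is a local complete
intersection at $x$.
\end{enumerate}

A point of $\overline Q_{g,m}(\proj^n,d)$ determines a line bundle of degree
$d$ with $n+1$ sections. By definition \cite[Section 10]{MOP},
$\overline Q_{g,m}(X,d)$ is the locus where the sections satisfy the
homogeneous equations of $X$.

\subsection{The Veronese surface}
The Veronese surface is the variety of symmetric $3\times3$ matrices of rank
1. Let $Y$ be the scheme of symmetric $3\times3$ matrices of binary quadratic
forms which have vanishing $2\times2$ minors and are nonzero at $0$ and
$\infty$. The open substack of $\overline Q_{0,2}(X,2)$ with domain
$(\proj^1,0,\infty)$ is
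$$[\,Y/(\com^*)^2\,].$$
By unique factorization, every point of $Y$ has one of two forms:
\begin{enumerate}
\item[(i)] $\xi\xi^T$, for a vector $\xi$ of three linear forms,
\item[(ii)] $f\cdot xx^T$, for a quadratic form $f$ and a vector
$x\in\com^3$.
\end{enumerate}
The two families are irreducible of dimensions 6 and 5. They meet where $f$
is a square. The second does not lie in the closure of the first, since the
diagonal entries in (i) have vanishing discriminant.

The quotient stack is therefore connected, with components of dimensions 4
and 3. The general point of the first component is a 2-pointed line in
$\proj^2$, where the Gromov-Witten virtual dimension is 4. The second
component contradicts (a). Part (i) of Theorem \ref{three} is proven.

\subsection{Grassmannians}
Let $X\subset\proj^M$ be the Pl\"ucker image of $\G(r,n)$. A 2-pointed
stable quotient of genus 0 and degree 1 has domain $(\proj^1,0,\infty)$ and
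is given by a vector of linear forms $z_0x+z_1y$ with $x,y\neq0$. The
evaluation maps yield an isomorphism
$$\overline Q_{0,2}(\proj^M,1)\stackrel\sim=\proj^M\times\proj^M.$$
The ideal of $X$ is generated by quadrics. A quadric vanishes on
$z_0x+z_1y$ if and only if it vanishes at $x$ and $y$ and the associated
bilinear form vanishes at $(x,y)$. Hence, $\overline Q_{0,2}(X,1)$ is a
locally trivial fibration over $X$ with fiber the scheme
$X\cap\mathbb T_xX$, where $\mathbb T_xX$ is the embedded tangent space.

In the chart of $r\times(n-r)$ matrices centered at $x$, the Pl\"ucker
coordinates are the minors of all sizes, and $\mathbb T_xX$ is defined by the
minors of size at least 2. In the chart, the fiber is the variety of
matrices of rank at most 1, which is irreducible of dimension $n-1$. The
nonzero matrices correspond to maps. The dimension of
$\overline Q_{0,2}(X,1)$ near $(x,x)$ is
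$$r(n-r)+n-1,$$
which equals the Gromov-Witten virtual dimension.

By (b), an obstruction theory of the expected dimension would force the
variety of matrices of rank at most 1 to be a complete intersection at the
origin. However, the ideal has $\binom r2\binom{n-r}2$ minimal generators,
and the codimension is $(r-1)(n-r-1)$. The first number exceeds the second
when $2\leq r\leq n-2$ and $n\geq5$. The proof of Theorem \ref{three} is
complete. \qed

\section{Hodge quotients}

\subsection{The moduli space}
A {\em stable Hodge quotient} on an $m$-pointed quasi-stable curve $C$ of
genus $g$ is a sequence
$$0\to S\to H^0(C,\omega_C)\otimes\oh_C\to Q\to0$$
which is a stable quotient after the choice of a basis of $H^0(C,\omega_C)$.
Let $\overline Q^{\,\E}$ be the moduli stack with $S$ of rank $r$ and degree
$-d$, and let
$$\overline Q=\overline Q_{g,m}(\G(r,g),d)$$
be the usual space of rank $r$ subsheaves. Stabilization of $C$ does not
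change $H^0(C,\omega_C)$. We therefore have a Cartesian diagram
$$\begin{CD}
\overline Q^{\,\E}@>{e'}>>[\,\overline Q/\GL_g\,]\\
@V{\nu'}VV@VV{\nu}V\\
\overline M_{g,m}@>{e}>>\overline M_{g,m}\times B\GL_g
\end{CD}$$
where $e$ is the graph of the classifying map of the Hodge bundle. As a base
change of the diagonal of $B\GL_g$, the map $e$ is representable and smooth.
Since $\nu$ is proper and of Deligne-Mumford type, $\overline Q^{\,\E}$ is a
proper Deligne-Mumford stack.

\subsection{Proof of Theorem \ref{four}}
The diagram remains Cartesian if $\overline M_{g,m}$ is replaced by the Artin
stack of pointed curves. Relative to the latter, the obstruction theory
$RHom(S,Q)$ of $\overline Q^{\,\E}$ is pulled back by $e'$. Virtual classes
commute with flat base change \cite{BF}, so
$$[\overline Q^{\,\E}]^{vir}=e'^*[\overline Q]^{vir}$$
with the equivariant virtual class on the right. The cotangent line classes
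and the evaluation classes are also pulled back by $e'$. Since
$\nu'_*e'^*=e^*\nu_*$,
$$\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_m}(\gamma_m)\rangle^\E_{g,d}
=\int_{\overline M_{g,m}}e^*\nu_*\Big(\prod_{i=1}^m\psi_i^{a_i}\,
\text{ev}_i^*(\gamma_i)\cap[\overline Q]^{vir}\Big).$$

By \cite[Theorem 4]{MOP} and the remark which follows it, the
$\GL_g$-equivariant descendent classes of stable quotients and of stable maps
to $\G(r,g)$ have the same push-forward to the stable quotient space of the
Pl\"ucker projective space. They therefore have the same push-forward to
$\overline M_{g,m}$. The integrand is $e^*\Omega_{g,d}$, and
$e^*c_i=\lambda_i$. \qed

\vspace{6pt}
The invariants of Theorem \ref{four} are coefficients of equivariant Hodge
integrals over the moduli space of stable maps. Such integrals are reduced to
descendent integrals by the Grothendieck-Riemann-Roch calculation of
\cite{FP}.

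\section{Questions}

Let $k(g)$ be the least $k$ for which $\mathcal J_g^k$ contains all the
Faber-Zagier relations of degree less than $g$. By Theorem \ref{one},
$k(g)>\lfloor\frac{g-6}5\rfloor$ for $g\geq 6$. Our linear function involves
only $\kappa_1$ and $\kappa_2$, and we do not expect the bound to be sharp.

\begin{Question}
Does $k(g)/g$ have a limit? If so, what is the value?
\end{Question}

Part (ii) of Theorem \ref{three} depends only upon the lines of $X$ through a
point.

\begin{Question}
For which nonsingular $X\subset\proj^n$, other than complete intersections,
do all the spaces $\overline Q_{g,m}(X,d)$ carry perfect obstruction theories
of the expected dimension?
\end{Question}

\end{document}
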